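\documentclass{amsart}
\usepackage[a4paper,margin=1.19in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title{Frobenius non-liftability of ordinary double points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zdanowicz's theorem that, in odd characteristic, ordinary double points of dimension at least four are not Frobenius liftable. If a singular hypersurface $f=0$ is Frobenius liftable, then $f^{2p-1}$ vanishes modulo $(p^2,x_1^p,\ldots,x_n^p)$. For an ordinary double point, one multinomial coefficient shows that it does not. The argument applies whenever the quadratic part of $f$ has rank at least five. We also shorten the computation behind the companion theorem that canonical surface singularities are Frobenius liftable for $p\geq 7$.
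\end{abstract}

\maketitle

\section{Introduction}

Local liftings of the Frobenius morphism modulo $p^2$ are the main tool in Deligne and Illusie's decomposition of the de Rham complex \cite{DI}. They always exist on a smooth variety, but on a singular one their existence is a real restriction. Bhatt \cite{Bha} used such liftings to show that the crystalline cohomology of certain singular varieties is not finitely generated, and was led to the following problem \cite[Remark 3.14]{Bha}.

\begin{description}
\item[Question] Are ordinary double points Frobenius liftable in every dimension?
\end{description}

Zdanowicz \cite[\S4.3]{Zda} proved that for $p\geq3$ the answer is negative in all dimensions $\geq4$. We regard this as the main theorem of \cite{Zda}, and our purpose is to give a simpler proof of it (see Theorem \ref{thm:odp}).

The original proof has three parts. A Jacobian criterion turns Frobenius liftability of $f=0$ into an ideal membership for the polynomial $P_f$, obtained by dividing $f(x^p)-f(x)^p$ by $p$. A result of Langer on colon ideals \cite[Proposition 3.1]{Lan08} then removes the higher order terms of $f$. Finally, a long computation \cite[\S3.2]{Zda} refutes the membership for a split quadric.

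The shortest earlier proof we know is due to Kawakami and Takamatsu \cite[\S\S4.2--4.3]{KTb}, and is part of their classification of Frobenius liftable isolated complete intersections. They work with the complete local ring over an algebraically closed field. They use the formal Morse lemma to replace $f$ by a quadric $q$, split off two hyperbolic planes, and apply Zdanowicz's criterion. They conclude by computing a coefficient of $q^{p-1}P_q$. Multiplication by $f^{p-1}$ had been used in the same way by Langer \cite[Lemma 4.1, Corollary 4.4]{Lan17} to show that certain Frobenius neighbourhoods do not lift.

We borrow this multiplier, and our last step is a variant of the coefficient computation in \cite{KTb}. Our contribution is to apply the multiplier directly to the relation which says that the lifted Frobenius preserves the lifted hypersurface, without dividing by $p$. In a few lines this gives
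\[
f^{2p-1}\in(p^2,x_1^p,\ldots,x_n^p)
\]
(see Proposition \ref{prop:criterion}). The condition is tested one monomial at a time, so higher order terms play no role, and it visibly fails for a sum of five squares. The proof therefore needs no Jacobian criterion, no polynomial $P_f$, no colon ideals or Morse lemma, and no extension of the ground field. For the equation considered in \cite{Zda} it needs no change of coordinates either.

Zdanowicz pairs his theorem with a positive one: canonical surface singularities are Frobenius liftable for $p\geq7$ \cite[\S4.4]{Zda}. We reprove this too (see Theorem \ref{thm:ade}). Here we keep his strategy, but replace the inductions and the evaluation of a binomial determinant by counting the roots of a polynomial. For small characteristics see \cite{KTa}, and for an approach through invariant rings see \cite{Hay}. The results of \cite{Zda} on $W_2(k)$-liftability in families and on Frobenius split schemes are independent of these two theorems, and we do not revisit them.

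\subsection{Notation and basic definitions}

We fix a perfect field $k$ of characteristic $p>0$ and write $\sigma$ for the Frobenius of the ring $W_2(k)$ of Witt vectors of length two. Recall that a $W_2(k)$-module $M$ is flat if and only if every element killed by $p$ lies in $pM$.

\begin{defin}
A \emph{Frobenius lifting} of a $k$-algebra $A$ is a flat $W_2(k)$-algebra $B$ with an identification $B/pB=A$, together with a ring endomorphism $\varphi$ of $B$ which acts by $\sigma$ on $W_2(k)$ and induces $a\mapsto a^p$ on $A$. If one exists, we call $A$ and its spectrum \emph{Frobenius liftable}.
\end{defin}

The letter $R$ stands for any one of three rings: $k[x_1,\ldots,x_n]$, its localisation at the origin, or $k[[x_1,\ldots,x_n]]$. The corresponding ring with coefficients in $W_2(k)$ is denoted by $\wt R$, and we set
\[
\fa=(x_1^p,\ldots,x_n^p)\subset\wt R.
\]
In all three cases $\wt R/\fa$ is a free $W_2(k)$-module on the monomials whose exponents are all less than $p$.

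\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls how to write a Frobenius lifting of a hypersurface in coordinates. The main theorem is proved in Section \ref{sec:odp}. Section \ref{sec:ade} and Appendix \ref{app} concern surfaces only, and are not used for the main theorem.

\section{Preliminaries}\label{sec:prelim}

The following lemma is standard (compare \cite[\S\S2.1, 4.2]{Zda}).

\begin{lemma}\label{lem:coordinates}
Let $f\in(x_1,\ldots,x_n)R$, and suppose that $R/(f)$ is Frobenius liftable. Then there are a lift $\wt f\in\wt R$ of $f$ and an endomorphism $\Phi$ of $\wt R$ lifting the Frobenius of $R$ such that $\wt f$ divides $\Phi(\wt f)$.
\end{lemma}

\begin{proof}
Let $(B,\varphi)$ be a Frobenius lifting, and suppose first that $R$ is the polynomial ring. Lifting the $x_i$ to $B$ defines a map $\pi\colon\wt R\to B$, which is surjective because it is so modulo $p$ and $p^2=0$. Its kernel $K$ maps onto $(f)$. Choose $\wt f\in K$ above $f$. Flatness of $B$ gives $K\cap p\wt R=pK$, so
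\[
K=(\wt f)+pK=(\wt f)+p^2K=(\wt f).
\]
Write $\varphi(\pi(x_i))=\pi(x_i^p+ph_i)$, and define $\Phi$ by $\sigma$ on coefficients and $x_i\mapsto x_i^p+ph_i$. Then $\pi\Phi=\varphi\pi$, so $\Phi(K)\subset K$.

In the other two cases $B$ is a local, respectively complete local, noetherian ring and $\varphi$ is a local homomorphism. Hence $\pi$ and $\Phi$ extend to the localisation, respectively the completion, and the same argument applies.
\end{proof}

\section{Frobenius non-liftability}\label{sec:odp}

\subsection{A necessary condition}

The next statement resembles Fedder's criterion for $F$-purity, with the exponent $2p-1$ in place of $p-1$ and with coefficients taken modulo $p^2$.

\begin{prop}\label{prop:criterion}
Let $f_0\in(x_1,\ldots,x_n)^2\wt R$ have non-zero reduction $f\in R$. If $R/(f)$ is Frobenius liftable, then $f_0^{2p-1}\in\fa$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:coordinates} we have $\Phi(\wt f)=\wt fG$ for some $G\in\wt R$. Modulo $p$ the left side is $f^p$, and $R$ is a domain, so $G$ reduces to $f^{p-1}$. Thus there are $g,H,h_i\in\wt R$ with
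\[
\wt f=f_0+pg,\qquad G=f_0^{p-1}+pH,\qquad \Phi(x_i)=x_i^p+ph_i .
\]
All congruences below are modulo $\fa$. Since $p$-th powers are additive modulo $p$, we have $pr^p\equiv p\,r(0)^p$ for every $r\in\wt R$.

From $\Phi(x_ix_j)\equiv p^2h_ih_j=0$ we get $\Phi(f_0)\equiv0$. Hence $\wt fG=\Phi(f_0)+pg^p$ is congruent to a constant. Evaluating at the origin shows that this constant is $pg(0)\cdot pH(0)=0$. Therefore $\wt fG\equiv0$.

Now multiply by $\wt f^{\,p-1}$. As $\wt f^{\,p}=f_0^p$ and $pf_0^p\equiv0$, we obtain
\[
0\equiv\wt f^{\,p}G=f_0^{2p-1}+pf_0^pH\equiv f_0^{2p-1}.\qedhere
\]
\end{proof}

\subsection{Ordinary double points}

\begin{thm}[Zdanowicz]\label{thm:odp}
Let $p\geq3$ and $n\geq5$, and let $f=x_1^2+\cdots+x_n^2+Q$ with $Q\in(x_1,\ldots,x_n)^3R$. Then $R/(f)$ is not Frobenius liftable.
\end{thm}

\begin{proof}
Lift $Q$ to $Q_0\in(x_1,\ldots,x_n)^3\wt R$ and put $f_0=x_1^2+\cdots+x_n^2+Q_0$. Consider the monomial
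\[
M=(x_1x_2x_3x_4)^{p-1}x_5^2 .
\]
Its degree is $2(2p-1)$, so $Q_0$ does not contribute to its coefficient in $f_0^{2p-1}$. By the multinomial theorem this coefficient is
\[
\frac{(2p-1)!}{\bigl(\bigl(\frac{p-1}{2}\bigr)!\bigr)^4}.
\]
This integer is divisible by $p$ exactly once, so it is non-zero in $W_2(k)$. All exponents of $M$ are less than $p$. Hence $f_0^{2p-1}\notin\fa$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{remark}
For $p\geq3$ the same proof works for every $f\in(x_1,\ldots,x_n)^2R$ whose quadratic part has rank at least five, whether or not the singularity is isolated. Indeed, after a linear change of variables the quadratic part is $\sum a_ix_i^2$ with $a_1\cdots a_5\neq0$. The coefficient of $M$ is then multiplied by a unit lifting $(a_1a_2a_3a_4)^{(p-1)/2}a_5$. The bound is sharp, since $x_i\mapsto x_i^p$ preserves the ideal $(x_1x_2-x_3x_4)$.
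\end{remark}

\begin{remark}
Proposition \ref{prop:criterion} also holds for $p=2$. If the quadratic part of $f_0$ is $x_1x_2+\cdots+x_{2r-1}x_{2r}$ with $r\geq3$, then $x_1\cdots x_6$ has coefficient $6\neq0$ in $f_0^3$. This recovers the characteristic two case of \cite[\S4.3]{KTb}.
\end{remark}

\section{Canonical surface singularities}\label{sec:ade}

\subsection{Binary forms of degree $p$}

The Hilbert functions of the ideals in the next lemma are known in general by a theorem of Han (see \cite{Mon}). The case we need has a direct proof.

\begin{lemma}\label{lem:forms}
Let $1\leq a,b,c\leq p$ be integers with $a+b+c\leq2p+1$. Then the ideal $(u^a,v^b,(u+v)^c)$ of $k[u,v]$ contains every form of degree $p$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear functional on forms of degree $p$ which kills those in the ideal. Put $\lambda_i=\lambda((-u)^iv^{p-i})$ for $0\leq i\leq p$. Vanishing on the multiples of $(u+v)^c$ means that the $c$-th finite differences of this sequence are zero. Since $c\leq p$, Newton's interpolation formula gives a polynomial $L\in k[t]$ of degree less than $c$ with $\lambda_i=L(i)$.

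We also have $\lambda_i=0$ for $i\geq a$ and for $i\leq p-b$. So $L$ vanishes at the residues of the consecutive integers $a,a+1,\ldots,2p-b$. There are $2p+1-a-b\geq c$ of these integers, and the first $c$ are distinct modulo $p$. Hence $L=0$ and $\lambda=0$.
\end{proof}

\subsection{Frobenius liftability of ADE singularities}

We use Artin's classification \cite{Art}. If $k$ is algebraically closed and $p\geq7$, then the complete local ring at a singular point of a surface with canonical singularities is $k[[x,y,z]]/(f)$, where $f$ is one of the following, with $m\geq2$.
\[
\begin{array}{c|c|c|c|c}
A_{m-1}&D_{m+2}&E_6&E_7&E_8\\ \hline
xy-z^m&x^2+y^2z+z^{m+1}&x^2+y^3+z^4&x^2+yz^3+y^3&x^2+y^3+z^5
\end{array}
\]

\begin{thm}[Zdanowicz]\label{thm:ade}
Let $k$ be algebraically closed of characteristic $p\geq7$. Then every affine surface over $k$ with canonical singularities is Frobenius liftable.
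\end{thm}

\begin{proof}
By Lemma \ref{lem:local} it is enough to treat the complete local rings. Power series rings are Frobenius liftable, so let $A=k[[x,y,z]]/(f)$ with $f$ from the list. The ring $B=W_2(k)[[x,y,z]]/(f)$ is flat over $W_2(k)$, because $f$ is a non-zerodivisor modulo $p$. In type $A$, raising the variables to the $p$-th power preserves $(f)$, and we are done.

In the other types write $f=u+v+w$, with the monomials in the order listed. Let $J=(f_x^p,f_y^p,f_z^p)\subset A$, where subscripts denote partial derivatives, and put
\[
P_f=\frac{u^p+v^p+w^p-(u+v+w)^p}{p}\in\ZZ[x,y,z].
\]
By Taylor's formula, the $\sigma$-linear substitution $(x,y,z)\mapsto(x^p-ph_1,y^p-ph_2,z^p-ph_3)$ sends $f$ to
\[
f^p+p\,(P_f-h_1f_x^p-h_2f_y^p-h_3f_z^p).
\]
If the image of $P_f$ in $A$ lies in $J$, then for suitable $h_i$ this substitution descends to $B$. It therefore suffices to show that $J$ contains every form of degree $p$ in $u,v,w$. We compute in $A$, where $u+v+w=0$, so any one of $u,v,w$ can be eliminated. Set
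\[
a=\ceil{p/2},\qquad b=\ceil{2p/3},\qquad c=\ceil{4p/5}.
\]
In every case $x^p\in J$, and so $u^a\in J$.

\emph{Type $D$.} We need $u^iv^{p-i}\in J$ for $i<a$. This element equals $(-y^2-z^m)^iy^{2(p-i)}z^p$, which is a multiple of $f_y^p=2y^pz^p$.

\emph{Type $E$.} We have
\[
a+b+c\leq\bigl(\tfrac12+\tfrac23+\tfrac45\bigr)(p+1)<2p+2 .
\]
By Lemma \ref{lem:forms}, it is enough to consider forms of degree $p$ divisible by $v^b$ or by $w^c$. For $E_6$ and $E_8$ the ideal $J$ is $(x^p,y^{2p},z^{3p})$ and $(x^p,y^{2p},z^{4p})$ respectively, and it contains $v^b$ and $w^c$.

For $E_7$ the forms in question are spanned by the elements $v^iw^{p-i}=y^{3p-2i}z^{3i}$ with $b\leq i\leq p$ or $0\leq i\leq p-c$. Those with $i\geq b$ are multiples of $f_z^p=3y^pz^{2p}$. Those with $i\leq p-c$ are multiples of $y^{2p+a}$, since $3p-2i\geq13p/5\geq2p+a$. Finally, $u=-y(y^2+z^3)$ and $f_y^p=3y^{2p}+z^{3p}$ give
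\[
2y^{2p+a}=y^af_y^p-(-u)^a(y^2+z^3)^{p-a}\in J.\qedhere
\]
\end{proof}

\appendix
\section{Frobenius liftings of affine schemes}\label{app}

It remains to justify the passage to complete local rings in Theorem \ref{thm:ade}. For normal varieties this is proved in \cite{KTa} by means of the Cartier operator. We include an argument based on the well-known relation between Frobenius liftings and Witt vectors (compare \cite[\S2]{AWZ}), and claim no novelty for it.

For a $k$-algebra $A$, the ring $W_2(A)$ is the set $A\times A$ with the operations
\begin{align*}
(a_0,a_1)+(b_0,b_1)&=\Bigl(a_0+b_0,\ a_1+b_1-\sum_{0<i<p}\tfrac1p\tbinom pi a_0^ib_0^{p-i}\Bigr),\\
(a_0,a_1)\cdot(b_0,b_1)&=(a_0b_0,\ a_0^pb_1+b_0^pa_1).
\end{align*}
One has $p(a_0,a_1)=(0,a_0^p)$. The Frobenius of $W_2(A)$ satisfies
\begin{equation}\label{eq:witt}
\sigma(a_0,a_1)=(a_0^p,a_1^p)=(a_0,a_1)^p+p\,(a_1,0).
\end{equation}
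Put $E(A)=W_2(A)/pW_2(A)$. This is a $k$-algebra, and the projection $E(A)\to A$ has square-zero kernel $N(A)=\Coker(A\to F_*A)$.

\begin{lemma}\label{lem:section}
If $A$ is Frobenius liftable, then $E(A)\to A$ has a $k$-algebra section. The converse holds if $A$ is reduced.
\end{lemma}

\begin{proof}
Let $(B,\varphi)$ be a Frobenius lifting. By flatness, for each $b\in B$ there is a unique $\delta(b)\in A$ with $\varphi(b)=b^p+p\delta(b)$. Since $\varphi$ is a ring homomorphism, the formulas above show that $b\mapsto(b\bmod p,\delta(b))$ is a ring homomorphism $B\to W_2(A)$. It is $W_2(k)$-linear by \eqref{eq:witt}, and its reduction modulo $p$ is a section.

Conversely, let $s$ be a section and let $B\subset W_2(A)$ be the preimage of $s(A)$. The projection $B\to A$ is onto, with kernel $pW_2(A)$. This kernel equals $pB$, because $p(a_0,a_1)$ depends only on $a_0$. If $A$ is reduced, then $p(a_0,a_1)=0$ forces $a_0=0$, so $B$ is flat over $W_2(k)$. By \eqref{eq:witt}, $\sigma$ preserves $B$ and lifts the Frobenius of $A$.
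\end{proof}

\begin{lemma}\label{lem:local}
Let $A$ be a reduced $k$-algebra of finite type. If the completion $\widehat A_\fm$ is Frobenius liftable for every maximal ideal $\fm$, then so is $A$.
\end{lemma}

\begin{proof}
Write $A=k[x_1,\ldots,x_n]/(f_1,\ldots,f_r)$, and lift each $x_i$ to $t_i\in E(A)$. A section of $E(A)\to A$ is given by $x_i\mapsto t_i+\nu_i$, where the $\nu_i\in N(A)$ solve the $A$-linear system
\[
f_j(t)+\sum_i\frac{\partial f_j}{\partial x_i}\cdot\nu_i=0\qquad(1\leq j\leq r).
\]
So a section exists exactly when the class of $(f_j(t))_j$ in $\Coker(N(A)^n\to N(A)^r)$ is zero.

The Frobenius of $A$ is finite, so $N(A)\otimes_A\widehat A_\fm=N(\widehat A_\fm)$. By Lemma \ref{lem:section} applied to $\widehat A_\fm$, the system has a solution in this module. Thus the class vanishes after tensoring with each $\widehat A_\fm$. By faithful flatness it vanishes in each localisation, and hence it is zero. Lemma \ref{lem:section} now shows that $A$ is Frobenius liftable.
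\end{proof}

\end{document}
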